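\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\Su}{\mathbf S}
\newcommand{\M}{\mathbf M}
\newcommand{\bb}{\mathbf b}
\newcommand{\newword}[1]{\textbf{\textit{#1}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Coefficients for all surfaces and orbifolds]{Universal geometric coefficients for all marked surfaces and orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Null Tangle Property for every marked surface whose signed adjacency matrix is nonzero.
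The shear coordinates of allowable curves are thus universal geometric coefficients over $\Z$ and $\Q$ for every cluster algebra from a surface.
Adding the ergodic measured laminations, we obtain universal coefficients over $\R$ and all cones of the mutation fan, rational or not.
In particular, the three conjectures of Barnard, Meehan, Reading, and Viel on the four-punctured sphere are true.
The proofs also cover orbifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An exchange matrix $B$ underlies many cluster algebras of geometric type, one for each list of coefficient rows that can be written beneath it.
A list from which every other arises by a unique coefficient specialization is a system of \newword{universal geometric coefficients} \cite{universal}.
Finding one amounts to finding a basis in \newword{mutation-linear algebra}, where a linear relation counts only if it survives all mutations.
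The natural candidates for basis vectors lie on the rays of the \newword{mutation fan} $\F_B$.

When $B=B(T)$ comes from a tagged triangulation of a marked surface, Reading \cite{unisurface} showed that the shear coordinates of allowable curves form such a basis over $\Z$ and $\Q$ provided the surface has the \newword{Null Tangle Property}.
This property says that a finite integer combination of allowable curves is trivial if its shear coordinates vanish in every tagged triangulation.
It is known for the surfaces of polynomial growth with $B\ne0$ \cite{unisurface}, the once-punctured torus \cite{unitorus}, the four-punctured sphere \cite{unisphere}, and, by recent work of Copher \cite{Copher}, the torus with one boundary component and one marked point.
It fails for the quadrilateral and the once-punctured digon, where $B=0$ (see \cite[Section~1]{Copher}).
We settle all other cases.

\begin{theorem}\label{NTP}
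Every marked surface other than the unpunctured quadrilateral and the once-punctured digon has the Null Tangle Property.
\end{theorem}

Curves do not suffice over $\R$.
The missing objects are the \newword{ergodic laminations}: compact minimal geodesic laminations without closed leaves, carrying an ergodic transverse measure.
We take one measure from each projective class.

\begin{theorem}\label{univ}
Let $T$ be a tagged triangulation of any marked surface.
The shear coordinates of allowable curves are universal geometric coefficients for $B(T)$ over $\Z$ and over $\Q$.
Together with the shear coordinates of ergodic laminations, they are universal geometric coefficients over $\R$.
All three bases are positive.
\end{theorem}

\begin{theorem}\label{fan}
The mutation fan $\F_{B(T)}$ is simplicial.
Its cones are exactly the nonnegative spans of the shear coordinates of pairwise compatible sets of allowable curves and ergodic laminations.
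\end{theorem}

For the four-punctured sphere, these theorems give Conjectures 11.1, 11.2, and~11.3 of \cite{unisphere}.
Write $\F_\Q(T)$ for the subfan spanned by curves alone.

\begin{corollary}\label{sphere}
Let $T_0$ be the tetrahedral triangulation of the four-punctured sphere, labeled as in \cite{unisphere}, and let $\Pi\subset\R^6$ be the plane $x_1+x_2+x_3=0$, $x_1=x_4$, $x_2=x_5$, $x_3=x_6$.
Then $\F_{B(T_0)}$ consists of $\F_\Q(T_0)$ and the irrational rays of $\Pi$.
The relative interiors of these rays make up the complement of the support of $\F_\Q(T_0)$.
The shear coordinates of non-closed allowable curves, with one nonzero vector from each ray of $\Pi$, are universal geometric coefficients over $\R$.
\end{corollary}

We carry orbifold points through all of the arguments and obtain one more result.

\begin{theorem}\label{orb}
The exchange matrix $B$ of any triangulated orbifold, with any weights, has positive bases over $\Z$, $\Q$, and $\R$, and $\F_B$ is described as in Theorem~\ref{fan}.
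The $\Z$-basis consists of the shortest integer vectors in the rays of allowable curves.
\end{theorem}

No classification of curves is needed.
We isolate a non-closed curve by the sign of a single shear coordinate, and we remove closed curves by cutting along an arc and using induction.
To remove an ergodic lamination, we test it against simple closed curves that follow its leaves.

\begin{remark}
Several ingredients come from earlier work.
Isolating a curve by a sign is the strategy of \cite[Proposition~7.11]{unisurface}, also used in \cite{unitorus,unisphere}.
The behavior of shear coordinates under high powers of Dehn twists was exploited by Yurikusa \cite{Yurikusa}.
Section~\ref{shear sec} is a real version of the reconstruction of a lamination from its coordinates, due to W.~Thurston and to Fock and Goncharov \cite{FG}.
Closing up a long leaf along a short transversal is a classical device \cite{CB,FLP}.
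Universal coefficients were previously known for certain orbifolds \cite{Viel} and in finite and affine type \cite{universal,RS}.
\end{remark}

\begin{remark}
By \cite{unfoldings,orbifolds}, a connected exchange matrix of finite mutation type and rank at least $3$ comes from a surface or orbifold, unless its diagram lies in one of $18$ exceptional mutation classes.
Nine of these are of finite or affine type.
We do not treat the other nine, namely $X_6$, $X_7$, and seven doubly extended types.
\end{remark}

Sections~\ref{cluster sec} and~\ref{defs sec} collect definitions and quoted results.
Section~\ref{shear sec} realizes every real vector as a vector of shear coordinates.
Section~\ref{NTP sec} proves the Null Tangle Property, and Section~\ref{irr sec} extends it to ergodic laminations.
The remaining results are deduced in Section~\ref{fan sec}.

\section{Geometric cluster algebras}\label{cluster sec}

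We need only the linear-algebraic side of \cite{universal}.
Write $[a]_+=\max(a,0)$, applied entrywise to vectors.
For an $n\times n$ exchange matrix $B=(b_{ij})$, mutation at $k$ sends a row vector $a$ to the vector $a'$ with $a'_k=-a_k$ and
\[a'_j=a_j+[a_k]_+[b_{kj}]_+-[-a_k]_+[-b_{kj}]_+\qquad(j\ne k).\]
The \newword{mutation maps} of $B$ are the composites of these maps along sequences of matrix mutations, including the empty sequence.
A finite formal sum $\sum c_iv_i$ is a \newword{$B$-coherent relation} if
\[\sum c_i[\eta(v_i)]_+=\sum c_i[-\eta(v_i)]_+=0\]
for every mutation map $\eta$.

Let $R$ be $\Z$, $\Q$, or $\R$.
A family of vectors $v_i\in R^n$ is an \newword{$R$-basis} if it supports no nontrivial $B$-coherent relation over $R$ and every $a\in R^n$ occurs in a $B$-coherent relation $a-\sum c_iv_i$ with $c_i\in R$.
The basis is \newword{positive} if these $c_i$ are always nonnegative.

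A set of vectors is \newword{sign-coherent} if no two of them have strictly opposite signs in the same position.
We call it \newword{$B$-sign-coherent} if its image under every mutation map is sign-coherent.
A \newword{$B$-cone} is the closure of a class of vectors that have the same sign pattern under every mutation map, and $\F_B$ consists of the $B$-cones and their faces.
The following combines Theorem~4.4, Proposition~4.11, Theorem~5.13, and Proposition~5.30 of \cite{universal}.

\begin{theorem}\label{background}
\leavevmode
\begin{enumerate}
\item Coefficient rows are universal over $R$ if and only if they form an $R$-basis.
\item If $B$ has no zero row and $\sum c_i\eta(v_i)=0$ for all $\eta$, then $\sum c_iv_i$ is $B$-coherent.
\item $\F_B$ is a complete fan. A set lies in a $B$-cone if and only if it is $B$-sign-coherent.
\end{enumerate}
\end{theorem}

On a closed orthant, each single mutation and each map $a\mapsto[\pm a]_+$ agrees with a linear map.
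Induction on the length of a mutation sequence gives the next lemma (compare \cite[Proposition~5.9]{universal}).

\begin{lemma}\label{local}
The nonnegative span of a $B$-sign-coherent set is $B$-sign-coherent.
Every mutation map is linear on this span, and every linear relation among its vectors is $B$-coherent.
\end{lemma}

Finally, let $\Sigma$ be a diagonal matrix with positive rational entries such that $\Sigma^{-1}B\Sigma$ is an integer matrix.
We call $\Sigma^{-1}B\Sigma$ a \newword{rescaling} of $B$.
The map $a\mapsto a\Sigma$ preserves signs and intertwines the mutation maps of the two matrices.
It therefore identifies their coherent relations and their mutation fans.

\section{Surfaces, arcs, and curves}\label{defs sec}

A \newword{marked surface} $(\Su,\M)$ is a compact connected oriented surface with a finite nonempty set of marked points meeting every boundary component.
Interior marked points are \newword{punctures}.
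As in \cite{fst}, we exclude spheres with at most three punctures, the once-punctured monogon, and the unpunctured monogon, digon, and triangle.

We use the arcs, ideal triangulations, and tagged triangulations of \cite{fst}.
An ideal triangulation has $n$ arcs.
It is regarded as a tagged triangulation by replacing each loop around a single puncture $p$ with the arc inside the loop, notched at $p$.
An arc of an ideal triangulation is \newword{flippable} unless it is the folded side of a self-folded triangle.

\begin{definition}
A \newword{curve} is a simple curve in $\Su\setminus\M$, up to isotopy, that is closed or whose ends lie on the boundary or spiral into punctures.
A closed curve is \newword{trivial} if it bounds a disk with at most one puncture.
A non-closed curve is trivial if it cuts off a disk with no puncture and at most one boundary marked point.
If there is one such point, we call it a \newword{corner curve}.

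A curve $\delta$ is \newword{exceptional around $p$} if its ends lie on one boundary segment or spiral into one puncture, and it cuts off a disk whose only marked point is the puncture $p$.
We then write $\delta_+$ and $\delta_-$ for the two curves in this disk that begin as $\delta$ does and spiral into $p$.
A curve is \newword{allowable} if it is neither trivial nor exceptional.
Two curves are \newword{compatible} if they have disjoint representatives or differ only in the direction of the spiral at exactly one end.
\end{definition}

\begin{definition}
Let $\gamma$ be a flippable arc of an ideal triangulation $T$, and let the curve $\nu$ be in minimal position with respect to $T$.
Follow $\nu$ away from a crossing with $\gamma$, in either direction.
It enters a triangle and leaves by the left or the right side.
We call one of these a \newword{positive turn} and the other a \newword{negative turn}, so as to match the signs in \cite{ft}.
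The crossing is \newword{positive} if both of its turns are positive and \newword{negative} if both are negative.
The \newword{shear coordinate} $b_\gamma(T,\nu)$ is the number of positive crossings minus the number of negative crossings.

For a set $P$ of punctures, let $\nu^P$ be $\nu$ with its spirals at $P$ reversed.
If $\gamma$ is the folded side inside a loop $\ell$ around $p$, then $b_\gamma(T,\nu)=b_\ell(T,\nu^{\{p\}})$.
These numbers form the vector $\bb(T,\nu)$.
For the tagged triangulation obtained from $T$ by changing all tags at $P$, the shear coordinates are $\bb(T,\nu^P)$.
\end{definition}

\begin{lemma}\label{one sign}
A family of disjoint simple curves cannot have both a positive and a negative crossing with $\gamma$.
\end{lemma}

\begin{proof}
Two such crossings give paths that join the two different pairs of opposite sides of the quadrilateral around $\gamma$.
These paths must meet.
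\end{proof}

We quote the following from \cite[Theorems~13.5 and~13.6, Section~17]{ft} and \cite[Sections~4 and~5]{unisurface}.

\begin{theorem}\label{quoted}
Let $T$ be a tagged triangulation.
\begin{enumerate}
\item Flipping an arc of $T$ changes $B(T)$ and $\bb(T,\nu)$ by mutation at that arc.
\item Each vector in $\Z^n$ is the shear coordinate vector of exactly one set of disjoint nontrivial curves with positive integer weights, and of exactly one set of compatible allowable curves with positive integer weights.
\item If $\delta$ is exceptional, then $\bb(T,\delta)=\bb(T,\delta_+)+\bb(T,\delta_-)$, and the two summands are sign-coherent. Replacing exceptional members $\delta$ of a disjoint family by $\delta_+$ and $\delta_-$ yields a compatible family.
\item There is a bijection $\alpha\mapsto\lambda_\alpha$ from tagged arcs to non-closed allowable curves such that $\bb(T,\lambda_\alpha)$ is the unit vector $e_\alpha$ whenever $\alpha\in T$. The curve $\lambda_\alpha$ follows $\alpha$, and changing a tag reverses the corresponding spiral.
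\end{enumerate}
\end{theorem}

\begin{definition}\label{orb def}
Fix a set $O\ne\M$ of punctures, the \newword{orbifold points}, and call the other marked points \newword{ordinary}.
A reader interested only in surfaces may take $O=\emptyset$.
An \newword{$O$-triangulation} is an ideal triangulation in which each point of $O$ is the interior vertex of a self-folded triangle.
The two arcs of that triangle index equal rows and equal columns of $B(T)$.
For each such pair, add the two rows and delete one of the two columns, and call the result $B_O(T)$.
An \newword{orbifold matrix} is a rescaling of some $B_O(T)$.

\emph{From now on, a curve is called allowable if it is nontrivial, has no spiral into $O$, and is not exceptional around an ordinary puncture.}
\end{definition}

The exchange matrices of the weighted orbifolds of \cite{orbifolds} are orbifold matrices in this sense; the passage from $B_O(T)$ to $B(T)$ is their local unfolding.
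Let $U\subseteq\R^n$ be the subspace on which the two entries of each pair agree.
It contains the shear coordinates of allowable curves, and we identify it with $\R^{n-|O|}$.
Flipping both arcs of a pair gives another $O$-triangulation and acts on $U$ as mutation of $B_O(T)$ at the merged index.
Flipping any other arc acts as mutation at that arc.
These moves connect all $O$-triangulations \cite[Theorem~4.2]{orbifolds}.

We next recall some standard facts about measured laminations \cite{CB,FLP,Levitt,PH}.
Give $\Su\setminus\M$ a complete hyperbolic metric of finite area with geodesic boundary.
Let $\ML$ be the space of measured geodesic laminations with compact support in the interior.
Weighted systems of disjoint closed curves are dense in $\ML$, intersection numbers $i(\mu,\cdot)$ with arcs are continuous in $\mu$, and the projectivization of $\ML$ is compact.
The Dehn twist $D$ about a nontrivial closed curve $\beta$ satisfies
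\begin{equation}\label{twist}
\lim_{m\to\infty}\tfrac1m D^m\mu=i(\mu,\beta)\,\beta .
\end{equation}
The support of $\mu$ has finitely many components, each a closed geodesic or a minimal lamination without closed leaves.
In the second case the transverse measures have no atoms and form a simplicial cone, whose extreme rays are the ergodic measures.

Let $\cL$ be the set of allowable curves and ergodic laminations.
An ergodic lamination is \newword{compatible} with the elements of $\cL$ that are disjoint from it or have the same support.
For $\mu\in\ML$, define $b_\gamma(T,\mu)$ as the measure of the positive crossings minus the measure of the negative crossings.
This is half the alternating sum of the intersection numbers of $\mu$ with the four sides of the quadrilateral around $\gamma$, so it is continuous in $\mu$.
Hence Theorem~\ref{quoted}(1) holds for $\mu$.
Lemma~\ref{one sign} applies to leaves as well as curves.

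Fix an $O$-triangulation $T_0$ and set $B=B_O(T_0)$.
(Other tagged triangulations reduce to ideal ones by reversing spirals.)
Lemma~\ref{one sign} and Theorem~\ref{quoted} give the following.

\begin{lemma}\label{compatible}
If $\Gamma\subseteq\cL$ is pairwise compatible, then $\{\bb(T_0,\nu):\nu\in\Gamma\}$ is $B$-sign-coherent.
\end{lemma}

\begin{definition}
A \newword{test} is a triple $(T,P,\gamma)$ consisting of an $O$-triangulation $T$, a set $P$ of ordinary punctures, and a flippable arc $\gamma\in T$.
We require $P=\emptyset$ if $\Su$ has no boundary and only one ordinary marked point.
A \newword{tangle} is a finite formal sum $\sum w_\nu\nu$ of elements of $\cL$ with real weights.
It is \newword{balanced} if, for every test and for both signs,
\[\sum w_\nu\bigl[\pm b_\gamma(T,\nu^P)\bigr]_+=0.\]
\end{definition}

If there are at least two ordinary marked points, each ordinary puncture lies inside a self-folded triangle of some $O$-triangulation.
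Changing its tags there merely exchanges two arcs, so every $P$ can be reached by flips.
Thus in all cases the numbers $b_\gamma(T,\nu^P)$, as the test varies, are exactly the entries of the images of $\bb(T_0,\nu)$ under mutation maps.
Consequently, \emph{a tangle is balanced if and only if $\sum w_\nu\bb(T_0,\nu)$ is a $B$-coherent relation}.
Sections~\ref{NTP sec} and~\ref{irr sec} prove the following statement.

\begin{theorem}\label{main}
In a balanced tangle, every weight is zero.
\end{theorem}

\section{Shear coordinates}\label{shear sec}

\begin{proposition}\label{span}
Every $x\in U$ equals $\sum w_\nu\bb(T_0,\nu)$ for a finite pairwise compatible subset of $\cL$ with positive weights.
If $x$ is rational, only curves and rational weights are needed.
\end{proposition}

\begin{proof}
We first realize any $x\in\R^n$ by a family $L$ consisting of finitely many disjoint weighted curves and an element of $\ML$ disjoint from them.
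For rational $x$ this is Theorem~\ref{quoted}(2).
By Lemma~\ref{one sign} and Theorem~\ref{quoted}(1), the shear coordinates of such a family transform by mutation under flips.
We may therefore work in an ideal triangulation $T$ without self-folded triangles \cite[Lemma~2.13]{fst}, which need not be an $O$-triangulation.

Across each corner of each triangle, lay a band of positive width foliated by parallel leaves.
At each end of an arc $\gamma$ there are two corners, one cut off by a positive turn from $\gamma$ and the other by a negative turn.
We require the width at the first to exceed the width at the second by $x_\gamma$.
These conditions can be solved by going around each marked point, starting from a large width.
At a puncture $p$ we may return to the first corner with a different width.
We then let the band in that corner have different widths at its two ends, and divert the excess leaves, those nearest $p$, into a spiral at $p$.

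The total widths on the two sides of each arc now agree, so we glue the bands.
The positive and negative crossings with $\gamma$ have measures $[x_\gamma]_+$ and $[-x_\gamma]_+$, and the spirals add no crossings of either kind.

Truncate the spirals, and call their ends and the boundary segments \newword{stops}.
The union of the bands has finite area and finitely many points where it forks.
Only finitely many leaves run from a stop to a fork, and they divide the stops into finitely many intervals.
The leaves leaving one interval travel together in a strip of constant width that never overlaps itself.
Since the area is finite, the strip ends at a stop.
Thus the leaves meeting stops form finitely many disjoint weighted non-closed curves.
The rest is a measured train track without stops.
It defines an element of $\ML$ disjoint from those curves, along with closed curves around punctures \cite{PH}.
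Discarding trivial curves, whose shear coordinates vanish, we obtain $L$.

Now let $x\in U$, and let $\ell\in T_0$ be the loop around a point $o\in O$.
The contribution of a crossing to $b_\ell$ is half the sum of the signs of its two turns.
Reversing a spiral at $o$ changes exactly one of these turns.
All spirals of $L$ at $o$ have the same direction, so the two entries of $x$ belonging to $o$ differ by their total weight.
Hence there are no such spirals.
Finally, replace each curve $\delta$ that is exceptional around an ordinary puncture by $\delta_+$ and $\delta_-$, and decompose the element of $\ML$ into closed curves and ergodic laminations.
\end{proof}

\section{The Null Tangle Property}\label{NTP sec}

We begin by isolating a non-closed curve from any finite set of competitors.

\begin{proposition}\label{isolate}
Let $\lambda$ be a non-closed allowable curve and let $N$ be a finite subset of $\cL\setminus\{\lambda\}$.
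There are a test $(T,P,\ell)$ and a sign $s$ such that $\bb(T,\lambda^P)=se_\ell$ and $s\,b_\ell(T,\nu^P)\le0$ for all $\nu\in N$.
\end{proposition}

\begin{proof}
We may reverse all spirals at any ordinary puncture; this choice determines $P$.
When $P$ must be empty, we get the same effect by exchanging the names of positive and negative turns; this choice determines $s$.
Using these symmetries, we choose an arc $\ell$ as follows.
\begin{itemize}
\item If $\lambda=\lambda_\alpha$ and $\alpha$ is a loop or joins two boundary points, make $\alpha$ plain and let $\ell=\alpha$.
\item If $\lambda=\lambda_\alpha$ and $\alpha$ joins a point $r$ to an ordinary puncture $p\ne r$, make $\alpha$ plain at $r$ and notched at $p$. Let $\ell$ be the loop at $r$ enclosing $\alpha$.
\item If $\lambda$ is exceptional around $o\in O$, then $\lambda_+$ and $\lambda_-$ come from two tagged arcs joining an ordinary point $r$ to $o$. Make them plain at $r$, and let $\ell$ be the loop at $r$ enclosing them.
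\end{itemize}
By Theorem~\ref{quoted}, $\bb(T,\lambda)=e_\ell$ for every $O$-triangulation $T$ containing $\ell$.

Cut $\Su$ along $\ell$, creating boundary segments $\ell_1$ and $\ell_2$.
Because $\ell$ is a loop or joins boundary points, these two segments are not adjacent.
Put the members of $N\cup\{\lambda\}$ in minimal position with $\ell$.
Those that cross $\ell$ are cut into \newword{pieces}, which lie in finitely many isotopy classes.
Given $T$, call an end of a piece on $\ell_i$ positive or negative according to its turn in the triangle on $\ell_i$.
Let $\pi_i$ be the corner curve that cuts off the endpoint of $\ell_i$ toward which positive turns bend.
We claim that $T$ can be chosen so that:
\begin{itemize}
\item[$(*)$] A piece with a positive end on $\ell_i$ is $\pi_i$, unless $\ell_i$ bounds a once-punctured monogon and the piece spirals into its puncture.
\end{itemize}
There are three cases for each $i$.

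Suppose first that the boundary component containing $\ell_i$ has at least two marked points.
Use the triangle two of whose sides are $\ell_i$ and the next boundary segment in the direction of $\pi_i$.
A piece that turns positively ends on that segment, so it is $\pi_i$.
If this case occurs for both $i$, the four segments involved are distinct, and the two triangles do not overlap.

Suppose next that $\ell_i$ bounds a once-punctured monogon.
The triangle on $\ell_i$ is then self-folded.
The only possible pieces are $\pi_i$ and two spirals, of which one has a positive end.

Otherwise $\ell_i$ is a whole boundary component and the closed curve $\beta_i$ parallel to it is nontrivial.
Every piece other than $\pi_i$ with an end on $\ell_i$ crosses $\beta_i$ essentially.
Complete the triangles already chosen to an $O$-triangulation, and apply a high power of the Dehn twist about each such $\beta_i$.
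This does not move the triangles already chosen.
Relative to the twisted triangulation, each of our finitely many pieces that crosses $\beta_i$ from an end on $\ell_i$ begins by winding around $\ell_i$ more than once.
One of the two directions of twisting therefore makes its first turn negative.
The same handedness works for both $i$, so there is no conflict if $\beta_1$ and $\beta_2$ are isotopic.
This proves $(*)$.

The other end of $\pi_i$ either lies on an original boundary segment or is a negative end on $\ell_i$.
Now suppose $\nu\in N\cup\{\lambda\}$ has $b_\ell(T,\nu)>0$.
Then $\nu$, or a leaf of $\nu$, has a positive crossing with $\ell$, and by Lemma~\ref{one sign} it has no negative crossing.
Follow it away from the positive crossing in either direction.
By $(*)$, the first piece either terminates the curve or returns to $\ell$ with a negative end.
In the latter case the next piece must begin with a positive end, since that crossing is not negative.
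Inductively, every piece is one of those allowed by $(*)$.

If $\ell$ does not enclose a single ordinary puncture, this determines the whole sequence of pieces.
So the curve or leaf is $\lambda$.

If $\ell$ is a loop at $r$ around an ordinary puncture $p$, the curve or leaf stays in a small neighborhood of the monogon bounded by $\ell$.
Each half either ends by spiraling into $p$ as $\lambda$ does, or consists only of copies of $\pi_1$ and $\pi_2$ and so ends at $r$ as $\lambda$ does.
If both halves end in the same way, the curve is trivial or is exceptional around $p$ or $r$, and so is not allowable.
Otherwise it follows the unique arc from $r$ to $p$ in the neighborhood, and it is $\lambda$.

A leaf of a compact lamination cannot end in any of these ways.
Hence $\nu=\lambda$.
\end{proof}

Applying the definition of a balanced tangle to this test gives the following.

\begin{corollary}\label{nonclosed}
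In a balanced tangle, every non-closed curve has weight zero.
\end{corollary}

Closed curves are handled by cutting.
A \newword{cutting arc} is an arc with ordinary endpoints that does not cut out a monogon around a single ordinary puncture.

\begin{lemma}\label{miss}
With at most one exception, every allowable closed curve is disjoint from some cutting arc.
\end{lemma}

\begin{proof}
Fix an ordinary marked point $v$.
Let $c$ be an allowable closed curve that is not parallel to a boundary component containing $v$.
Take a loop at $v$ that follows a simple path to $c$, runs alongside $c$, and returns.
This loop misses $c$, is not contractible, and is not isotopic to a boundary segment.
If it cuts out a monogon around an ordinary puncture, replace it by the arc inside the monogon.
\end{proof}

Let $c$ be an allowable closed curve disjoint from a cutting arc $\alpha$.
Cut along $\alpha$, and let $\Su'$ be the component containing $c$, with the marked points and orbifold points it inherits.
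Since $\Su'$ has boundary and contains a nontrivial closed curve, it is not one of the excluded surfaces.
Its triangulations have fewer than $n$ arcs.

For an allowable closed curve $\nu$ in minimal position with $\alpha$, let $\nu'$ be the formal sum of its pieces in $\Su'$, with two changes.
We omit corner curves, and we replace each piece $\delta$ that is exceptional around an ordinary puncture by $\delta_++\delta_-$.
Then $\nu'$ is a sum of allowable curves of $\Su'$.
The curve $c$ occurs in $\nu'$ only when $\nu=c$, because the other terms that could arise are non-closed or are other closed curves.

Each test $(T',P,\gamma)$ of $\Su'$ extends to a test $(T,P,\gamma)$ of $\Su$ with $\alpha\in T$.
The crossings of $\nu$ with $\gamma$ are those of its pieces, with the same turns.
By Lemma~\ref{one sign} and Theorem~\ref{quoted}(3),
\begin{equation}\label{restrict}
\bigl[\pm b_\gamma(T,\nu)\bigr]_+=\sum_{\delta\text{ in }\nu'}\bigl[\pm b_\gamma(T',\delta^P)\bigr]_+,
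\end{equation}
where terms are counted with multiplicity.

\begin{proposition}\label{curves}
In a balanced tangle consisting only of curves, every weight is zero.
\end{proposition}

\begin{proof}
We use induction on $n$.
By Corollary~\ref{nonclosed}, we may assume that all curves in the tangle $\sum w_\nu\nu$ are closed.
Suppose $c$ is one of them and is disjoint from a cutting arc.
By \eqref{restrict}, $\sum w_\nu\nu'$ is a balanced tangle in $\Su'$.
The weight of $c$ in it is $w_c$, so $w_c=0$ by induction.
By Lemma~\ref{miss}, at most one curve remains.
Its shear coordinate vector is nonzero by Theorem~\ref{quoted}(2), so its weight is also zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{NTP}]
Take $O=\emptyset$.
If $B$ has no zero row, then a null tangle is balanced by Theorem~\ref{background}(2), and Proposition~\ref{curves} applies.

Suppose the row of an arc $\gamma$ is zero.
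After changing tags, we may assume $\gamma$ is flippable in an ideal triangulation.
By the definition of the signed adjacency matrix, every arc then occurs equally often in the two pairs of opposite sides of the quadrilateral around $\gamma$.
So the sides that are not boundary segments are glued to each other in adjacent pairs.
With zero, one, or two such pairs, the surface is a quadrilateral, a once-punctured digon, or the excluded thrice-punctured sphere.
\end{proof}

For a once-punctured surface without boundary, only plain triangulations are reachable by mutation, and the Null Tangle Property in \cite{unisurface} is modified accordingly.
Our tests use only plain triangulations in that case, so the proof gives this stronger form.
It also gives the Curve Separation Property for these surfaces, which was left open in \cite{unisurface} and is shown there to follow from the Null Tangle Property.

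\section{Ergodic laminations}\label{irr sec}

Let $\sum w_\nu\nu$ be a balanced tangle.
By Corollary~\ref{nonclosed}, we may assume that every $\nu$ lies in $\ML$.
In view of Proposition~\ref{curves}, Theorem~\ref{main} will follow once the ergodic laminations are shown to have weight zero.

\begin{lemma}\label{intersect}
For every nontrivial simple closed curve $\beta$, we have $\sum w_\nu\, i(\nu,\beta)=0$.
\end{lemma}

\begin{proof}
Let $D$ be the Dehn twist about $\beta$.
For every $m$,
\[0=\sum w_\nu\bb(D^{-m}T_0,\nu)=\sum w_\nu\bb(T_0,D^m\nu).\]
Divide by $m$ and apply \eqref{twist} to get $\bigl(\sum w_\nu\, i(\nu,\beta)\bigr)\bb(T_0,\beta)=0$.
The vector $\bb(T_0,\beta)$ is nonzero.
\end{proof}

Let $\Lambda$ be the support of an ergodic lamination in the tangle.
Let $\sigma$ be the sum of the terms $w_\nu\nu$ supported on $\Lambda$, regarded as a signed transverse measure.
Let $\rho$ be the sum of the other terms, and let $K$ be the union of their supports.
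The ergodic measures on $\Lambda$ are linearly independent, so it is enough to prove that $\sigma=0$.

By minimality, $\Lambda$ and $K$ share no leaf.
By compactness, all crossings between them have angle at least some $\theta>0$.
Choose a point $x_0\in\Lambda\setminus K$ and an embedded disk $V$ around $x_0$ that misses $K$.
Let $J\subset V$ be a short open geodesic segment through $x_0$, perpendicular to the leaf there.
We will say below how short $J$ must be.

Choose a minimal set $Y$ for the geodesic flow on the unit tangent vectors to $\Lambda$.
Since $\Lambda$ is minimal, every such vector lies in $Y$ or in its reverse $-Y$, and these two sets are equal or disjoint.
Thus $Y$ is relatively open.
Parametrize the leaf through $x_0$ as $g(t)$, with $g(0)=x_0$ and $g'(0)\in Y$.
Let $0=t_0<t_1<\cdots$ be the nonnegative times at which $g$ crosses $J$ in the same direction as at time $0$, and put $x_i=g(t_i)$.
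Forward orbits are dense in $Y$, so for short $J$ every tail of the sequence $(x_i)$ is dense in $\Lambda\cap J$.
Write $J_{ij}$ for the subsegment of $J$ between $x_i$ and $x_j$.

\begin{lemma}\label{stairs}
If $J$ is short enough, then for all $i<j$,
\[\sigma(J_{ij})+\rho\bigl(g[t_i,t_j]\bigr)=0.\]
\end{lemma}

\begin{proof}
Draw $J$ horizontally, with $g$ crossing upward at $x_i$ and $x_j$.
Assume $x_i$ is to the left of $x_j$; the other case is the mirror image.
Let $x_i=z_0,z_1,\dots,z_q=x_j$ be, from left to right, all the points where $g[t_i,t_j]$ meets $J_{ij}$, in either direction.
Cut $g[t_i,t_j]$ at these points.
There is a loose end above $J$ at each of $z_0,\dots,z_{q-1}$ and a loose end below $J$ at each of $z_1,\dots,z_q$.
Join the end above $z_{k-1}$ to the end below $z_k$ by the segment of $J$ between them, which we call a \newword{jump}.

After a small perturbation, the result is a union of disjoint simple closed curves.
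Together they use $g[t_i,t_j]$ once and $J_{ij}$ once.
Whichever way a component is traversed, each jump moves to the traveler's left, and the traveler then continues across $J$ in the same direction as before.

Let $\beta$ be a component and $\tilde\beta$ a lift to the universal cover.
We show that $\beta$ is nontrivial and that $i(\nu,\beta)$ is the $\nu$-measure of this particular representative, for every $\nu$ in the tangle.
For the second claim it suffices that almost every lifted leaf meeting $\tilde\beta$ crosses it just once and separates its endpoints at infinity.

As $J$ shrinks with $V$ fixed, the two leaves at any jump become uniformly close inside $V$.
Given $\kappa>0$, we can therefore choose $J$, independently of $i$ and $j$, so that smoothing the jumps inside $V$ produces a curve of geodesic curvature at most $\kappa$.
The smoothing does not change the intersections with $K$.
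For $\kappa<1$ the smoothed lift is a quasi-geodesic, so $\beta$ is nontrivial.

Suppose the smoothed lift crosses a lifted leaf of $K$.
Parametrize it by arc length from the crossing, in either direction, and let $h$ be the hyperbolic sine of its distance from that leaf.
Then $h(0)=0$, $h'(0)\ge\sin\theta$, and $h''\ge h-\kappa(1+h)$ while $h\ge0$.
Multiplying by $h'$ and integrating, we find that as long as $h'>0$,
\[(h')^2\ge\sin^2\theta+(1-\kappa)h^2-2\kappa h\ge\sin^2\theta-\frac{\kappa^2}{1-\kappa}.\]
Choose $\kappa$ so that the right side is positive.
Then $h$ increases to infinity in both directions, so the leaf is crossed once and separates the endpoints of $\tilde\beta$.

Now consider $\Lambda$.
Let $g_m$, for $m\in\Z$, be the lifted leaves followed successively by $\tilde\beta$, oriented in the direction of travel.
Each $g_{m+1}$ lies to the left of $g_m$, and $g_m$ lies to the right of $g_{m+1}$.
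The half-planes to the left of the $g_m$ are thus nested.
Any other lifted leaf of $\Lambda$ that meets $\tilde\beta$ lies between some $g_m$ and $g_{m+1}$, so it crosses $\tilde\beta$ only in that jump.
It has no endpoint in common with $\tilde\beta$, since $\Lambda$ contains no closed geodesic.
Hence it separates the endpoints.
The countably many leaves $g_m$ have measure zero.

Summing over the components, the total intersection number with $\nu$ is $\nu(J_{ij})$ if $\nu$ is supported on $\Lambda$, and is $\nu(g[t_i,t_j])$ otherwise.
Now apply Lemma~\ref{intersect} to each component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $0<j<k$ and $x_k$ lies between $x_0$ and $x_j$.
The second term in Lemma~\ref{stairs} is additive along the leaf, so
\[\sigma(J_{0j})+\sigma(J_{jk})=\sigma(J_{0k}).\]
On the other hand, the order of the points on $J$ gives
\[\sigma(J_{0j})=\sigma(J_{0k})+\sigma(J_{jk}).\]
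Therefore $\sigma(J_{jk})=0$.

Fix $j>0$.
If $\Lambda$ meets the interior of $J_{0j}$, let $x_k$ approach the point nearest $x_0$ in the closure of that intersection.
Since $\sigma$ has no atoms, we get $\sigma(J_{0j})=0$.
The same is clear if $\Lambda$ misses the interior of $J_{0j}$.
The points $x_j$ are dense in $\Lambda\cap J$, so $\sigma$ vanishes on $J$.
Every leaf of $\Lambda$ meets $J$, so $\sigma=0$.
Thus the ergodic laminations have weight zero, and Proposition~\ref{curves} finishes the proof.
\end{proof}

\section{The mutation fan}\label{fan sec}

Now let $B=\Sigma^{-1}B_O(T_0)\Sigma$ be any orbifold matrix, and put $v_\nu=\bb(T_0,\nu)\Sigma$ for $\nu\in\cL$.
Surfaces are the case where $O=\emptyset$ and $\Sigma$ is the identity.
One more lemma is needed for the statements over $\Z$.

\begin{lemma}\label{integral}
Let $x=\sum w_\lambda v_\lambda$ be a positive combination of pairwise compatible allowable curves.
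If $x$ is an integer vector, then so is each term $w_\lambda v_\lambda$.
\end{lemma}

\begin{proof}
Mutation maps and their inverses preserve integer vectors.
By Lemmas~\ref{local} and~\ref{compatible}, they act on the sum term by term.
So we may check each term in any convenient seed.

For a non-closed curve $\lambda$, use the test from Proposition~\ref{isolate}.
There the term of $\lambda$ is supported at $\ell$, and the other terms vanish at $\ell$ by sign-coherence.
So the term of $\lambda$ is integral.
After subtracting these terms, we may assume all the curves are closed.

Let $c$ be one of them that is disjoint from a cutting arc $\alpha$.
Pass to an $O$-triangulation containing $\alpha$, and keep only the indices belonging to $\Su'$.
The corresponding principal submatrix is an orbifold matrix for $\Su'$.
By \eqref{restrict}, the truncation of $x$ is given by $\sum w_\lambda\lambda'$, a compatible combination in which $c$ has weight $w_c$.
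By induction on $n$, the truncated term of $c$ is integral, and the omitted entries of that term are zero.
By Lemma~\ref{miss}, at most one term is left, and it is integral by subtraction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{univ}, \ref{fan}, and~\ref{orb}]
By Theorem~\ref{main}, the vectors $v_\nu$ support no nontrivial $B$-coherent relation.
By Proposition~\ref{span}, each real vector $x$ is a positive combination $\sum w_\nu v_\nu$ over a compatible set.
The relation $x-\sum w_\nu v_\nu$ is $B$-coherent by Lemmas~\ref{local} and~\ref{compatible}.
Hence the $v_\nu$ are a positive $\R$-basis, and those of curves are a positive $\Q$-basis.
By Lemma~\ref{integral}, the shortest integer vectors in the rays of curves are a positive $\Z$-basis.
For a surface these are the vectors $\bb(T_0,\lambda)$ themselves, by Theorem~\ref{quoted}(2).
Theorem~\ref{background}(1) turns these statements into statements about universal coefficients.

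For a pairwise compatible set $\Gamma\subseteq\cL$, let $C_\Gamma$ be the nonnegative span of $\{v_\nu:\nu\in\Gamma\}$.
Any linear relation among these vectors is $B$-coherent, so they are linearly independent.
Thus $C_\Gamma$ is a simplicial cone, and it lies in a $B$-cone by Theorem~\ref{background}(3).

Conversely, suppose $x$ and $y$ lie in a common $B$-cone.
By Lemma~\ref{local}, the relation expressing $x+y$ as the sum of $x$ and $y$ is $B$-coherent.
So the expansion of $x+y$ in the basis is the sum of the expansions of $x$ and $y$.
All three expansions are positive and have compatible support, so the supports of $x$ and $y$ are compatible with each other.
Every $B$-cone therefore lies in some $C_\Gamma$.

It follows that $C_\Gamma$ is a $B$-cone when $\Gamma$ is maximal, and that every cone of $\F_B$ lies in one of these.
Since $\F_B$ is a fan, its cones are exactly their faces, which are the cones $C_\Gamma$ for arbitrary compatible $\Gamma$.
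\end{proof}

\begin{proof}[Proof of Corollary~\ref{sphere}]
By \cite[Theorem~9.1]{unisphere}, the shear coordinates of closed allowable curves are the primitive integer vectors of $\Pi$.
By density and continuity, $\bb(T_0,\cdot)$ maps $\ML$ into $\Pi$.
The map is homogeneous and, by Theorem~\ref{main}, vanishes only at zero.
The projectivization of $\ML$ is compact, so the image is closed and hence is all of $\Pi$.

Thus $\Pi$ is the union of the cones $C_\Gamma$ for which $\Gamma$ consists of closed curves and ergodic laminations.
None of these cones is two-dimensional, because it would then contain the ray of a closed curve in its relative interior.
So the ergodic laminations correspond bijectively to the irrational rays of $\Pi$, and none is compatible with a closed curve or with another ergodic lamination.

Nor is an ergodic lamination compatible with a non-closed curve.
Indeed, the complement of a tagged arc is a twice-punctured disk, which contains no ergodic lamination.
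The irrational rays of $\Pi$ are therefore the only cones of $\F_{B(T_0)}$ outside $\F_\Q(T_0)$.
The remaining assertions follow from the completeness of $\F_{B(T_0)}$ and from Theorem~\ref{univ}.
\end{proof}

\end{document}
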